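\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dih}{\mathbf{D}}
\newcommand{\cyc}{\mathbf{C}}
\newcommand{\upt}{\mathbf{U}}
\newcommand{\gk}[1]{\Z_{#1}\rtimes \Z[\cyc_2]}
\newcommand{\tri}[3]{\begin{bmatrix} #1 & #2 \\ 0 & #3 \end{bmatrix}}

\begin{document}

\title{Fuchs' problem for dihedral groups via one bicyclic unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs' problem asks which groups occur as the unit group of a ring. Chebolu and Lockridge solved it for dihedral groups, in every characteristic. We give a short elementary proof of their theorem. If the units of a ring form a dihedral group with the usual generators $r$ and $s$, then the unit $1+(r-r^{-1})(1+s)$ is a rotation or a reflection. In the first case $(r^2-1)^2=0$, and in the second $r^6=1$. These two relations, together with the fact that the units of the prime subring are central, exclude every group that has to be excluded. No structure theory of rings is needed.
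\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}\label{sec:introduction}

A group is called {\bf realizable} if it is isomorphic to the unit group $R^\times$ of a ring $R$ with identity. The problem of describing such groups goes back to Fuchs \cite[Problem 72]{fuchs}, who raised it in the commutative setting. The answer is known for several families, among them the finite cyclic groups \cite{gilmer,PS} and the symmetric and alternating groups \cite{DO}. For the dihedral groups $\dih_{2n}$ of order $2n$, it was found by Chebolu and Lockridge \cite{CL17}. The purpose of this paper is to give a simpler proof of their result, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{CL17}}]\label{main}
A ring of characteristic $c$ with unit group $\dih_{2n}$ exists if and only if $c$ and $\dih_{2n}$ appear together in the table below. In each row, the ring on the right has the stated characteristic and unit group.

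\begin{center}
\begin{tabular}{| l | l | l |}
\hline
$c = 0$ & $\dih_2$ & $\Z$ \\
& $\dih_{4k}$, $k$ odd & $\gk{k}$ \\ \hline
$c = 2$ & $\dih_2$ & $\F_2[\dih_2]$ \\
& $\dih_4$ & $\F_2[\dih_2] \times \F_2[\dih_2]$ \\
& $\dih_6$ & $\M_2(\F_2)$ \\
& $\dih_8$ & $\upt_3(\F_2)$ \\
& $\dih_{12}$ & $\F_2[\dih_6]$ \\ \hline
$c = 3$ & $\dih_2$ & $\F_3$ \\
& $\dih_4$ & $\F_3 \times \F_3$ \\
& $\dih_{12}$ & $\upt_2(\F_3)$ \\ \hline
$c = 4$ & $\dih_2$ & $\Z_4$ \\
& $\dih_4$ & $\Z_4 \times \Z_4$ \\
& $\dih_8$ & $\mathrm{End}_{\Z}(\cyc_4 \times \cyc_2)$ \\
& $\dih_{12}$ & $\Z_4 \times \M_2(\F_2)$ \\ \hline
$c = 6$ & $\dih_2$ & $\F_2 \times \F_3$ \\
& $\dih_4$ & $\F_2 \times \F_3 \times \F_3$ \\
& $\dih_{12}$ & $\F_2 \times \upt_2(\F_3)$ \\ \hline
$c = 8$ & $\dih_4$ & $\Z_8$ \\ \hline
$c = 12$ & $\dih_4$ & $\Z_{12}$ \\ \hline
\end{tabular}
\end{center}
\end{thm}

\noindent Here $\Z_m=\Z/m\Z$, the field $\F_p$ has $p$ elements, $\cyc_m$ is cyclic of order $m$, and $A[G]$ is a group ring. We write $\M_m$ and $\upt_m$ for full and upper triangular $m\times m$ matrix rings. The definition of $\gk{k}$ is recalled in \S\ref{sec:char0}.

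\begin{proof}
Pairs missing from the table are ruled out by Propositions \ref{pos-list} ($c>0$) and \ref{zero-list} ($c=0$), both of which are read off from \S\ref{sec:prelim}. The examples are verified in Propositions \ref{pos-ex} and \ref{zero-ex}.
\end{proof}

The proof in \cite{CL17}, which is the only complete one we know of, treats the characteristics $0,2,3,4$ and $6$ separately. In positive characteristic it uses the unit groups of truncated polynomial rings, the Jacobson radical, the Artin--Wedderburn theorem and the lifting of central idempotents, with additional arguments for $\dih_{16}$ and $\dih_{24}$. In characteristic zero it uses the norm on the split quaternions. Some of these cases can be shortened by a later observation \cite[Proposition 2.2]{CL19}: a maximal abelian subgroup of a realizable group is realizable in the same characteristic. This makes the classification of cyclic unit groups \cite{PS} available, and Lockridge and Terkel \cite{LT} use it in this way for holomorphs of cyclic groups. It does not by itself give Theorem \ref{main}, since $\cyc_7$ and $\cyc_{12}$ are realizable in characteristic $2$, and $\cyc_4$ in characteristic $0$.

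Our proof uses none of these tools. They are replaced by Proposition \ref{key}, a computation of a few lines that is valid in all characteristics at once. The unit on which it rests, $1+(1-s)r(1+s)$, is a \emph{bicyclic unit}, a standard construction in the theory of group rings (see \cite{RS}). The strategy of writing down a unit and using its symmetries to limit which group element it can be is that of Davis and Occhipinti \cite[\S 2]{DO}. The argument with the center in Proposition \ref{center}, and all of the rings in the table, come from \cite{CL17}; we include the proofs so that the paper is self-contained. Our contribution is Proposition \ref{key} and the deduction of the theorem from it.

\section{Preliminaries}\label{sec:prelim}

For $n\geq 1$, write
\[ \dih_{2n}=\langle r,s \mid r^n=s^2=1,\ srs=r^{-1}\rangle. \]
Every element is either a \emph{rotation} $r^j$ or a \emph{reflection} $r^js$, and every reflection is its own inverse. We have $\dih_2\cong\cyc_2$, and $\dih_{4k}\cong\cyc_2\times\dih_{2k}$ for odd $k$. When $n\geq 3$, the center of $\dih_{2n}$ is trivial for odd $n$ and equals $\{1,r^{n/2}\}$ for even $n$.

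Throughout this section, $R$ is a ring of characteristic $c\geq 0$ with $R^\times=\dih_{2n}$. We first record what the center tells us.

\begin{prop}\label{center}
The following hold.
\begin{enumerate}
\item Either $c\in\{0,2,3,4,6\}$, or $n=2$ and $c\in\{8,12\}$. \label{center-c}
\item If $n\geq 3$ and $c\neq 2$, then $n$ is even and $r^{n/2}=-1$. \label{center-sign}
\end{enumerate}
\end{prop}

\begin{proof}
Since $R$ is not the zero ring, $c\neq 1$. For $c\geq 2$, the group $\Z_c^\times$ is a central subgroup of $R^\times$ of order $\phi(c)$, where $\phi$ is Euler's function. So either $\phi(c)\leq 2$, which means $c\in\{2,3,4,6\}$, or $n=2$ and $\Z_c^\times\cong\cyc_2\times\cyc_2$. The solutions of $\phi(c)=4$ are $5,8,10$ and $12$, and the groups $\Z_5^\times$ and $\Z_{10}^\times$ are cyclic. This gives (\ref{center-c}). For (\ref{center-sign}), note that $-1$ is a nontrivial central element of $R^\times$ when $c\neq 2$.
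\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
In $R$, we have $(r^2-1)^2=0$ or $r^6=1$.
\end{prop}

\begin{proof}
Put $d=r-r^{-1}$. Then $d$ commutes with $r$, and
\[ sd=-ds, \qquad rs-sr=ds. \]
The element $x=d(1+s)$ satisfies $sx=-x$ and $xs=x$, so $x^2=d(x+sx)=0$. Hence $u=1+x$ is a unit, with
\[ sus=1-x=u^{-1} \qquad\text{and}\qquad ru-ur=d(rs-sr)=d^2s. \]

If $u$ is a rotation, it commutes with $r$. Then $d^2=0$, and so $(r^2-1)^2=r^2d^2=0$.

Otherwise $u=zs$ for some rotation $z$. Then $sus=u^{-1}=u$, so $z$ commutes with $s$, and therefore $z^2=1$. Moreover $ru-ur=z(rs-sr)=zds$, whence
\[ d^2=zd. \]
It follows that $d^3=z^2d=d$. Conjugating the same equation by $s$ gives $d^2=-zd$, so $2d=0$. Thus $r^3-r^{-3}=d^3+3d=4d=0$, that is, $r^6=1$.
\end{proof}

The second alternative says that $n$ divides $6$. The first turns the multiplicative order of $r^2$ into an additive order, which we can compare with the characteristic.

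\begin{prop}\label{large}
If $n\nmid 6$, then either $n=4$ and $c\in\{2,4\}$, or $n$ is twice an odd number and $c=0$.
\end{prop}

\begin{proof}
Let $y=r^2-1$. By Proposition \ref{key} we have $y^2=0$, so
\begin{equation}\label{linear}
r^{2m}=(1+y)^m=1+my \qquad\text{for all } m\geq 0.
\end{equation}
If $c=2$, then $r^4=1$, and $n\nmid 6$ leaves only $n=4$.

Now let $c\neq 2$. By Proposition \ref{center} (\ref{center-sign}), $n=2k$ and $r^k=-1$. By \eqref{linear}, the additive order of $y$ is $k$; in particular $k$ divides $c$.

If $k$ is odd, then $k\geq 5$, so $c=0$ by Proposition \ref{center} (\ref{center-c}).

If $k$ is even, then \eqref{linear} gives $(k/2)y=r^k-1=-2$. Multiplying by $y$, we get $2y=0$, so $k=2$ and $n=4$. Then $y=-2$ and $4=y^2=0$, so $c=4$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{key} does not use the relation $r^n=1$, so it also shows that the infinite dihedral group is not realizable. Indeed, that group has trivial center, which forces $c=2$, and the two alternatives then become $r^4=1$ and $r^6=1$.
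\end{remark}

\section{Rings of positive characteristic}\label{sec:positive}

The seventeen rows of the table with $c>0$ are exactly the pairs allowed by the following proposition.

\begin{prop}\label{pos-list}
If a ring of characteristic $c>0$ has unit group $\dih_{2n}$, then one of the following holds:
\begin{enumerate}
\item $n\in\{1,2,6\}$ and $c\in\{2,3,4,6\}$;
\item $n=2$ and $c\in\{8,12\}$;
\item $n=3$ and $c=2$;
\item $n=4$ and $c\in\{2,4\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{center} if $n\mid 6$, and Proposition \ref{large} if $n\nmid 6$.
\end{proof}

We now check that all of these pairs occur.

\begin{prop}\label{pos-ex}
Each ring listed in Theorem \ref{main} with $c>0$ has the stated characteristic and unit group.
\end{prop}

\begin{proof}
The characteristics are evident. Since $(A\times B)^\times=A^\times\times B^\times$, $\dih_4\cong\cyc_2\times\cyc_2$ and $\dih_{12}\cong\cyc_2\times\dih_6$, the rings written as products are handled by their factors. Below, $e_{ij}$ denotes a matrix unit.

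\emph{Commutative rings.} The field $\F_2$ has one unit, and each of $\F_3$, $\Z_4$ and $\F_2[\dih_2]=\{0,1,s,1+s\}$ has two. Each of $\Z_8$ and $\Z_{12}$ has four units, all with square $1$.

\emph{The groups $\dih_6$ and $\dih_{12}$.} The group $\M_2(\F_2)^\times$ is nonabelian of order $6$, hence isomorphic to $\dih_6$. The same is true of the group $H$ of units of $\upt_2(\F_3)$ with lower right entry $1$, so $\upt_2(\F_3)^\times=\{\pm1\}\times H\cong\dih_{12}$. Next, the quotient map $\dih_6\to\dih_2$ and an isomorphism $\dih_6\to\M_2(\F_2)^\times$ induce a ring homomorphism
\[ \psi\colon \F_2[\dih_6]\longrightarrow \F_2[\dih_2]\times\M_2(\F_2). \]
Both components are onto, the second because the units $1+e_{12}$ and $1+e_{21}$ generate $\M_2(\F_2)$ as a ring. Also $\psi(1+r+r^2)=(1,0)$, because a matrix of order $3$ in $\M_2(\F_2)$ has characteristic polynomial $X^2+X+1$. So $\psi$ is onto, and it is bijective since both sides have dimension $6$. Thus $\F_2[\dih_6]^\times\cong\cyc_2\times\dih_6\cong\dih_{12}$.

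\emph{The group $\dih_8$.} A group of order $8$ with two noncommuting involutions is dihedral. The ring $\upt_3(\F_2)$ has eight units, and $1+e_{12}$ and $1+e_{23}$ are such involutions. The units of $\mathrm{End}_{\Z}(\cyc_4\times\cyc_2)$ are the automorphisms of $\cyc_4\times\cyc_2=\langle a\rangle\times\langle b\rangle$. There are eight, as $a$ may go to any of the four elements of order $4$, and $b$ to either $b$ or $a^2b$. The automorphisms $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,a^2b)$ are noncommuting involutions.
\end{proof}

\section{Rings of characteristic zero}\label{sec:char0}

We recall the ring $\gk{k}$ from \cite[\S 4]{CL17}. Let $g$ generate $\cyc_2$, and for $\alpha=a+bg\in\Z[\cyc_2]$ put $\alpha_\pm=a\pm b$. Then $\gk{k}$ is the additive group $\Z_k\oplus\Z[\cyc_2]$ with the product
\[ (t,\alpha)(t',\beta)=(\alpha_+t'+t\beta_-,\ \alpha\beta). \]
This is matrix multiplication: the map sending $(t,\alpha)$ to the matrix with diagonal $(\alpha_+,\alpha_-)$ and upper right entry $t$ identifies $\gk{k}$ with the triangular ring
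\[ T_k=\left\{ \tri{p}{t}{q} \;:\; p,q\in\Z,\ \ p\equiv q \ (\mathrm{mod}\ 2),\ \ t\in\Z_k \right\}, \]
which has characteristic zero.

\begin{prop}\label{zero-ex}
We have $\Z^\times\cong\dih_2$, and $(\gk{k})^\times\cong\dih_{4k}$ for every odd $k\geq 1$.
\end{prop}

\begin{proof}
The first claim is clear. The units of $T_k$ are the matrices with $p,q\in\{\pm1\}$, so $T_k^\times=\{\pm1\}\times H$, where $H$ consists of the $2k$ units with $q=1$. The matrices
\[ r=\tri{1}{1}{1} \qquad\text{and}\qquad s=\tri{-1}{0}{1} \]
generate $H$ and satisfy $r^k=s^2=1$ and $srs=r^{-1}$. Hence $T_k^\times\cong\cyc_2\times\dih_{2k}\cong\dih_{4k}$.
\end{proof}

There are no other dihedral unit groups in characteristic zero.

\begin{prop}\label{zero-list}
If a ring of characteristic $0$ has unit group $\dih_{2n}$, then $n=1$ or $n$ is twice an odd number.
\end{prop}

\begin{proof}
For $n\nmid 6$ this is part of Proposition \ref{large}. Among the divisors of $6$, only $n=3$ has to be excluded, and Proposition \ref{center} (\ref{center-sign}) excludes it.
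\end{proof}

\end{document}
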